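\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{known}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\qq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Id}{Id}

\title{An elementary proof that general tensors are determined by their singular tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turatti showed that a general multisymmetric tensor of order at least three, in a format satisfying the triangle inequality, can be recovered from its singular tuples. The only ambiguities are a scalar factor and, when all degrees are even, the addition of a product of powers of the quadratic forms. We give a short proof with no vector bundles, cohomology or representation theory. A Lagrange multiplier argument reduces the theorem to a statement about one Hessian matrix, which we check by counting the roots of polynomials in one variable. The triangle inequality is never used, so the theorem holds in every format.
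\end{abstract}

\section{Introduction}

For $i=1,\dots,k$ take $V_i=\CC^{m_i+1}$, where $m_i\geq1$, with the quadratic form $q_i=x_{i,0}^2+\dots+x_{i,m_i}^2$, and take an integer $d_i\geq 1$. We regard a tensor $T$ in
$$W=\Sym^{d_1}V_1\otimes\dots\otimes\Sym^{d_k}V_k$$
as a polynomial on $V_1\oplus\dots\oplus V_k$ of multidegree $(d_1,\dots,d_k)$. Its order is $D=d_1+\dots+d_k$. Nonzero vectors $x_i\in V_i$ form a \emph{singular tuple} of $T$ when every partial gradient $\nabla_iT(x)$ is a multiple of $x_i$. For $k=1$ one speaks of eigenvectors, or eigentensors. These notions go back to Lim \cite{Lim} and Qi \cite{Qi}. We write $\Eig(T)$ for the set of singular tuples in $X=\PP V_1\times\dots\times\PP V_k$.

How much of $T$ can be read from $\Eig(T)$? For a matrix, all the singular values are lost. In any format, $\Eig(T)$ is unchanged if we rescale $T$ or add a multiple of
$$\qq=\begin{cases}q_1^{d_1/2}\cdots q_k^{d_k/2}&\text{if all the $d_i$ are even,}\\ 0&\text{otherwise.}\end{cases}$$
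For general ternary forms of degree at least three nothing else is lost, by work of Abo, Seigal and Sturmfels \cite{Abo} in odd degree and of Beorchia, Galuppi and Venturello \cite{BGV} in all degrees. The general result is the following.

\begin{known}[Turatti \cite{Turatti}]
Suppose that $D\geq3$, and that the triangle inequality $m_l\leq\sum_{i\neq l}m_i$ holds for each $l$ with $d_l=1$. For general $T\in W$, the tensors with the same singular tuples as $T$ are the $aT+c\,\qq$ with $a\neq0$.
\end{known}

The proof in \cite{Turatti} views $\Eig(T)$ as the zero locus of a section of a vector bundle $\mathcal E$. It combines the harmonic decomposition of $W$, the Koszul complex, Bott's theorem with a case analysis for the bundles $\bigwedge^r\mathcal E^*\otimes\mathcal E$, and a study of the endomorphisms of $\mathcal E$.

We work instead with real tensors, viewed as functions on a product of spheres. If $S$ shares the singular tuples of a general $T$, then only finitely many members of the pencil $S+\mu T$ have further critical points. This forces $S$ to be determined, up to a constant, by its Hessian at a maximum of $T$, and the property survives when $T$ is specialized. For a suitable sum $T$ of rank-one tensors we then exhibit enough eigenvectors of this Hessian to see that it is proportional to the Hessian of $T$.

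In the two statements below, $ed_X$ is the number of singular tuples of a general tensor, $X^{(ed_X)}$ is the symmetric product, and
$$\tau:\PP W\dashrightarrow X^{(ed_X)},\qquad [T]\mapsto\Eig(T).$$

\begin{theorem}\label{thm:sym}
Let $W=\Sym^d\CC^{m+1}$ with $d\geq3$, and let $f\in W$ be general. For odd $d$, the fiber of $\tau$ through $[f]$ is $\{[f]\}$ and the image of $\tau$ has dimension $\binom{d+m}{d}-1$. For even $d$, the fiber is $\{[f+cq^{d/2}]\mid c\in\CC\}$ and the image has dimension $\binom{d+m}{d}-2$.
\end{theorem}

\begin{theorem}\label{thm:multi}
Let $k\geq2$ and $D\geq3$, let $m_1,\dots,m_k\geq 1$ be arbitrary, and let $T\in W$ be general. Then
$$\tau^{-1}(\tau([T]))=\begin{cases}\{[T]\}&\text{if some $d_i$ is odd,}\\ \{[T+c\,\qq]\mid c\in\CC\}&\text{if all the $d_i$ are even.}\end{cases}$$
The image of $\tau$ has dimension $\prod_i\binom{d_i+m_i}{d_i}-1$ in the first case and $\prod_i\binom{d_i+m_i}{d_i}-2$ in the second.
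\end{theorem}

Theorem \ref{thm:multi} does not assume the triangle inequality, which serves in \cite{Turatti} to make cohomology groups vanish. For $d_1=\dots=d_k=1$, Sodomaco and Turatti \cite{ST} used semicontinuity to remove it in certain formats, such as $2\times2\times n$. They reduced the other formats to the conjecture that $T$ lies in the span of its singular tuples; see \cite{TV} for recent work on this span. We know of no earlier unconditional proof for all formats.

The special tensors that we use are not new. The singular tuples of diagonal tensors are computed in \cite{CS,RS}, and the sums in Section \ref{sec:multi} are partially symmetric versions of the two-orthogonal tensors of \cite{VNVM,RHST}. We verify directly what we need about them. Besides textbook facts, we rely only on the theorem of Friedland and Ottaviani that is needed to define $\tau$.

Section \ref{sec:prelim} sets up the problem and proves the two main lemmas. We deduce Theorem \ref{thm:sym} in Section \ref{sec:sym} and Theorem \ref{thm:multi} in Section \ref{sec:multi}.

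\section{Preliminaries}\label{sec:prelim}

Throughout the paper $D\geq3$. A dot denotes the standard bilinear product.

\subsection{Eigentensors and singular tuples}

\begin{known}[Friedland--Ottaviani \cite{FO}]
For general $T\in W$, the $2\times2$ minors of the $k$ matrices $(\nabla_iT(x),\,x_i)$ define a finite reduced subscheme of $X$. Its number of points $ed_X$ depends only on the $m_i$ and the $d_i$.
\end{known}

The set
$$L(T)=\{S\in W\mid \Eig(T)\subseteq\Eig(S)\}$$
is a vector space containing $T$ and $\qq$. We shall prove that
\begin{equation}\label{goal}\tag{$*$}
L(T)=\langle T,\qq\rangle\quad\text{for general }T\in W.
\end{equation}
This gives both theorems. Indeed, $\Eig(aT+c\,\qq)$ equals $\Eig(T)$ for $a\neq0$ and equals $X$ for $a=0$, so \eqref{goal} describes the general fiber of $\tau$. The dimension of the image is $\dim\PP W$ minus the dimension of this fiber.

The function $\dim L(T)$ is constructible and invariant under scaling. We may therefore fix a nonzero homogeneous polynomial $\Delta$ on $W$ such that, where $\Delta(T)\neq0$, the set $\Eig(T)$ has exactly $ed_X$ points and $\dim L(T)$ takes its generic value.

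\begin{definition}
A pair $(T,S)$ is \emph{admissible} if it is the limit of a sequence of pairs $(T_\nu,S_\nu)$ of real tensors with $\Delta(T_\nu)\neq0$ and $S_\nu\in L(T_\nu)$.
\end{definition}

\subsection{Real ingredients}

Let $M$ be the product of the real unit spheres of the $V_i$. By Lagrange's rule, a point of $M$ is a singular tuple of a real tensor $T$ exactly when it is a critical point of $T|_M$ \cite{Lim}. In the next lemma, tensors are viewed as functions on $M$.

\begin{lemma}\label{lem:real}
Let $(T,S)$ be admissible, and let $e\in M$ be a nondegenerate local maximum of $T$. If the differential and the Hessian of $S$ vanish at $e$, then $S\in\langle\qq\rangle$.
\end{lemma}

\begin{proof}
The polynomial $\mu\mapsto\Delta(S_\nu+\mu T_\nu)$ has degree $\deg\Delta$, with leading coefficient $\Delta(T_\nu)$. If $\mu$ is not one of its roots, then
\begin{equation}\label{pencil}
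\Eig(S_\nu+\mu T_\nu)=\Eig(T_\nu),
\end{equation}
because the left side contains the right side and both have $ed_X$ points. Pass to a subsequence along which the roots converge in $\CC\cup\{\infty\}$, and let $\Lambda$ be the finite set of those limits that are real and nonzero.

The point $e$ is a nondegenerate, hence isolated, critical point of $T$ and of each $S+\mu T$ with $\mu\in\Lambda$. By the Morse lemma there is a closed ball $B\subset M$ around $e$ that contains no other critical point of these functions, and such that $T$ equals a constant $\eta$ on $\partial B$ and exceeds $\eta$ inside.

Suppose that $S$ is not constant on $B$. Put
$$h=(S-S(e))(T-\eta),\qquad h_\nu=(S_\nu-S(e))(T_\nu-\eta),$$
and let $z_\nu$ maximize $|h_\nu|$ on $B$. We may assume that $z_\nu\to z$. Then $|h(z)|=\max_B|h|>0$, so $z$ is an interior point of $B$ different from $e$. For large $\nu$ we thus have $dh_\nu(z_\nu)=0$, which says that $z_\nu$ is a critical point of $S_\nu+\mu_\nu T_\nu$, where
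$$\mu_\nu=\frac{S_\nu(z_\nu)-S(e)}{T_\nu(z_\nu)-\eta}\ \longrightarrow\ \mu=\frac{S(z)-S(e)}{T(z)-\eta}\neq0 .$$
Since $dT(z)\neq0$, the point $z_\nu$ is not critical for $T_\nu$ when $\nu$ is large. So \eqref{pencil} fails for $\mu_\nu$, and therefore $\mu\in\Lambda$. But $z$ is a critical point of $S+\mu T$, against the choice of $B$.

Hence $S$ is constant on $B$, and so on the connected analytic manifold $M$. The constant is zero if some $d_i$ is odd. In all cases, multihomogeneity gives $S=S(e)\,\qq$.
\end{proof}

We now fix the point $e$ and the shape of $T$. Write $x_i=(t_i,y_i)$ with $t_i\in\CC$ and $y_i\in Y_i=\CC^{m_i}$, and set $Y=\bigoplus_i Y_i$. Let $e\in M$ be the point $t=(1,\dots,1)$, $y=0$. Let $J$ be the operator that multiplies the $i$-th component of a vector by $d_i$. Near $e$ we have $t_i=\sqrt{1-y_i\cdot y_i}$ on $M$. So, if $e$ is critical for a real tensor $S$, the Hessian of $S|_M$ at $e$ in the coordinates $y$ is $JA_S$, where
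\begin{equation}\label{hessian}
A_S=J^{-1}S_{yy}(e)-S(e)\Id
\end{equation}
and $S_{yy}$ is the matrix of second partial derivatives in $y$. The operator $A_S$ on $Y$ is self-adjoint for the product
$$(y\,|\,y')=\sum_i d_i\;y_i\cdot y_i'.$$
For a real polynomial $E(y)$ of multidegree $(d_1,\dots,d_k)$ we put
$$T_E=t_1^{d_1}\cdots t_k^{d_k}+E(y).$$
Since $D\geq3$, the point $e$ is critical for $T_E$ and $A_{T_E}=-\Id$. Thus $e$ is a nondegenerate local maximum of $T_E$ on $M$.

\begin{definition}
A point $u\in M\cap Y$ is a \emph{regular tuple} of $E$ if the number $c=E(u)$ satisfies
$$0<|c|<1,\qquad \nabla E(u)=cJu,\qquad \det\big(E_{yy}(u)-cJ\big)\neq0 .$$
\end{definition}

\begin{example}\label{ex:monomial}
For $u\in M\cap Y$ let $R_u=\prod_i(u_i\cdot y_i)^{d_i}$. If $0<|c|<1$, then $u$ is a regular tuple of $cR_u$. Only the determinant needs checking. The operator $(R_u)_{yy}(u)-J$ acts as $-d_i$ on $u_i^\perp\subset Y_i$, and on the span of $u_1,\dots,u_k$ it has the matrix
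\begin{equation}\label{matrix}
(d_id_l-2d_i\delta_{il})_{i,l}.
\end{equation}
A vector $v$ in the kernel of \eqref{matrix} satisfies $2v_i=\sum_l d_lv_l$ for all $i$. Its entries are then equal, and they vanish because $D\neq2$.
\end{example}

\begin{lemma}\label{lem:line}
Let $(T_E,S)$ be admissible. Then $e$ is critical for $S$, and every regular tuple $u$ of $E$ is an eigenvector of $A_S$.
\end{lemma}

\begin{proof}
The square system $\nabla T_E(x)=Jx$ splits into a system in $t$ and a system in $y$. The first has the solutions $0$ and $(1,\dots,1)$, with Jacobian matrices $-J$ and \eqref{matrix}. The second has the solution $0$, with Jacobian $-J$. For $c=E(u)$ and each of the $D-2$ roots of $cb^{D-2}=1$, it also has the solution $bu$, with Jacobian $c^{-1}(E_{yy}(u)-cJ)$.

All these matrices are invertible. By the implicit function theorem, the points $e$, $bu$ and $e+bu$ are limits of solutions of $\nabla T_\nu(x)=Jx$. These solutions are singular tuples of $T_\nu$, hence of $S_\nu$. So $e$, $u$ and the $D-2$ points $e+bu$ are singular tuples of $S$.

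Now let $b$ be a variable, and consider the polynomial with values in $Y_i$
$$G_i(b)=\nabla_{y_i}S(e+bu)-b\,\partial_{t_i}S(e+bu)\,u_i .$$
It vanishes whenever $e+bu$ is a singular tuple of $S$, so we know $D-1$ of its roots. The polynomial $\nabla_iS(e+bu)$ has degree at most $D-1$, and its coefficient of $b^{D-1}$ is $\nabla_iS(u)\in\CC u_i$. Hence $G_i$ also has degree at most $D-1$, with its coefficient of $b^{D-1}$ in $\CC u_i$. It follows that
$$G_i(b)=\gamma_i\,b\,(1-cb^{D-2})\,u_i\qquad\text{for some }\gamma_i\in\CC .$$
Take $b=\sqrt{-1}$. Euler's identity in the variables $x_i$ gives
$$d_i\,S(e+bu)=bu_i\cdot G_i(b)=-\gamma_i(1-cb^{D-2}),$$
and the last factor is nonzero because $|c|<1$. So $\alpha=\gamma_i/d_i$ does not depend on $i$. Finally, $\partial_{t_i}S(e)=d_iS(e)$ and \eqref{hessian} give $JA_Su=(G_i'(0))_i=\alpha Ju$.
\end{proof}

\begin{corollary}\label{cor:criterion}
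Suppose that there is an $E$ such that $A_S$ is a scalar operator for every admissible pair $(T_E,S)$. Then \eqref{goal} holds.
\end{corollary}

\begin{proof}
Assume that \eqref{goal} fails, and choose real tensors $T_\nu\to T_E$ with $\Delta(T_\nu)\neq0$. The space $L(T_\nu)$ is stable under complex conjugation and strictly contains $\langle T_\nu,\qq\rangle$. For a fixed Euclidean structure on real tensors, it therefore contains a real unit vector $S_\nu$ orthogonal to $T_\nu$ and $\qq$. A subsequence converges to a unit vector $S$ orthogonal to $T_E$ and $\qq$.

By hypothesis $A_S=\alpha\Id$ for some real $\alpha$. The pair $(T_E,S+\alpha T_E)$ is admissible and $A_{S+\alpha T_E}=0$. Lemma \ref{lem:real} gives $S\in\langle T_E,\qq\rangle$, a contradiction.
\end{proof}

\section{Symmetric Tensors}\label{sec:sym}

For one factor it is enough to take a Fermat polynomial.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
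Let $E=\frac12(y_1^d+\dots+y_m^d)$. The $m$ coordinate vectors and the vector $(1,\dots,1)/\sqrt m$ are regular tuples of $E$. Indeed, at each of them $0<c\leq\frac12$ and $\nabla E(u)=cd\,u$, while $E_{yy}(u)-cJ$ is diagonal with entries $cd(d-2)$ or $-cd$. If $(T_E,S)$ is admissible, all these vectors are eigenvectors of $A_S$ by Lemma \ref{lem:line}. So $A_S$ is scalar, and Corollary \ref{cor:criterion} applies.
\end{proof}

\section{Multisymmetric Tensors}\label{sec:multi}

Now let $k\geq2$. In place of the Fermat polynomial we use a sum of rank-one tensors that are orthogonal in some of the factors, but not in all.

\begin{lemma}\label{lem:multi}
If $X\neq\PP^1\times\PP^1$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
\textbf{The choice of $E$.} Let $p\geq1$ be the largest integer such that $\sum_{i:\,m_i\geq p}d_i\geq2$. Among the indices with $m_i\geq p$ select a set $K$ consisting either of one index with $d_i\geq2$ or of two indices with $d_i=1$. Since $k\geq2$ and $D\geq3$, some index lies outside $K$. Choose $u^1,\dots,u^p\in M\cap Y$ so that the vectors $u_i^1,\dots,u_i^p\in Y_i$
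\begin{itemize}
\item[(a)] are pairwise orthogonal if $i\in K$;
\item[(b)] have positive coordinates if $i\notin K$;
\item[(c)] span $Y_i$ if $m_i\leq p$.
\end{itemize}
Put $E=c_1R_{u^1}+\dots+c_pR_{u^p}$. For $\eps\in\{\pm1\}^k$ write $\eps u=(\eps_1u_1,\dots,\eps_ku_k)$, so that $R_{\eps u}=\pm R_u$.

For general $(c_1,\dots,c_p)\in(0,1)^p$, every $\eps u^j$ is a regular tuple of $E$. Indeed, by (a), the summands other than the $j$-th vanish at $\eps u^j$ together with their gradients, which gives the first two conditions. The determinant in the third is a polynomial in $c_1,\dots,c_p$. By Example \ref{ex:monomial} it is nonzero when $c_l=0$ for all $l\neq j$, so it is not the zero polynomial.

\textbf{All the $\eps u^j$ have the same eigenvalue.} Let $(T_E,S)$ be admissible. By Lemma \ref{lem:line} the $\eps u^j$ are eigenvectors of $A_S$. As $A_S$ is self-adjoint, two eigenvectors with nonzero product $(\ |\ )$ have the same eigenvalue. By (a) and (b) we have $(u^j\,|\,u^l)>0$, so $u^1,\dots,u^p$ share an eigenvalue $\alpha$.

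If $\eps$ and $\eps'$ differ only in the $i$-th sign, then $(\eps u^j\,|\,\eps'u^j)=D-2d_i$. Changing all the signs does not affect the eigenvalue. Thus every $\eps u^j$ has eigenvalue $\alpha$, provided that $2d_i=D$ for at most one $i$. Otherwise $k=2$ and $d_1=d_2\geq2$, so that $p=\max(m_1,m_2)\geq2$ and exactly one index lies outside $K$. Then $(\eps u^j\,|\,u^l)\neq0$ for $l\neq j$, and the conclusion is the same.

\textbf{The operator $A_S$ is scalar.} Taking differences of the $\eps u^j$, we see that the eigenspace of $\alpha$ contains every $u_i^j\in Y_i$. By (c) it contains $Y_i$ whenever $m_i\leq p$. By the maximality of $p$, at most one index $l$ has $m_l>p$, and then $d_l=1$. In that case $A_S$ preserves $Y_l$, the orthogonal complement of the other $Y_i$. Since $S$ is linear in $x_l$, formula \eqref{hessian} shows that $A_S$ acts on $Y_l$ as a scalar, which must be $\alpha$ because $u_l^1\in Y_l$. So $A_S=\alpha\Id$, and Corollary \ref{cor:criterion} applies.
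\end{proof}

On $\PP^1\times\PP^1$ the singular tuples are the intersection of two curves, and we can argue directly. The first paragraph of the next proof recovers a small case of a theorem of Draisma, Ottaviani and Tocino \cite{DOT}.

\begin{lemma}\label{lem:binary}
If $X=\PP^1\times\PP^1$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Choose coordinates with $q_i=v_iw_i$, and let $\xi_i=v_i\partial_{v_i}-w_i\partial_{w_i}$. The two minors defining $\Eig(T)$ are $\xi_1T$ and $\xi_2T$, up to constants. The linear system $\xi_1W$ has no base points, as it contains the four monomials $v_1^{d_1}v_2^{d_2}$, $v_1^{d_1}w_2^{d_2}$, $w_1^{d_1}v_2^{d_2}$, $w_1^{d_1}w_2^{d_2}$. For general $T$, the curve $C=\{\xi_1T=0\}$ is therefore smooth and connected by Bertini's theorem, and $\xi_2T$ has simple zeros on $C$ because $\Eig(T)$ is reduced. If $F\in W$ vanishes on $\Eig(T)$, then $F/\xi_2T$ is regular on $C$, hence constant. So $F\in\langle\xi_1T,\xi_2T\rangle$.

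Let $S\in L(T)$. Taking $F=\xi_iS$, we find a $2\times2$ matrix $N$ with $\xi_iS=\sum_lN_{il}\,\xi_lT$. A monomial of $W$ is an eigenvector of $\xi_1$ and $\xi_2$, and is determined by its pair of eigenvalues $a=(a_1,a_2)$. Its coefficients $S_a$ and $T_a$ in $S$ and $T$ satisfy
$$S_a\,a=T_a\,Na,$$
and $T_a\neq0$ since $T$ is general. In particular $(d_1,d_2)$, $(d_1-2,d_2)$ and $(d_1,d_2-2)$ are eigenvectors of $N$. No two of them are proportional, as $D\neq2$, so $N=\alpha\Id$. Then $S_a=\alpha T_a$ for all $a\neq0$. A monomial with $a=0$ exists only when $d_1$ and $d_2$ are even, and then it is $\qq$. Hence $S-\alpha T\in\langle\qq\rangle$.
\end{proof}

Lemmas \ref{lem:multi} and \ref{lem:binary} establish \eqref{goal} for all $k\geq2$, which proves Theorem \ref{thm:multi}.

\subsection{A remark on the role of the real numbers}

The points found in Lemma \ref{lem:line} need not determine $S$ by themselves. For instance, if $k=2$ and $d_1,d_2\geq4$, they are singular tuples of every tensor divisible by
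$$\big(t_1^2\,(y_2\cdot y_2)-t_2^2\,(y_1\cdot y_1)\big)^2 .$$
Semicontinuity applied to these points alone would thus not prove \eqref{goal}. They suffice because Lemma \ref{lem:real} asks only for the Hessian of $S$ at $e$.

\end{document}
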